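\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\ra{\rightarrow}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fu{\mathfrak u}\def\fa{\mathfrak a}
\def\fe{\mathfrak e}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}\def\fsu{\mathfrak{su}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Sym}{Sym}

\title{Borel--Serre boundaries without compressible fillings}
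\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion free, irreducible, nonuniform lattice in a connected semisimple Lie group. We show that, outside the real hyperbolic case, no component of its Borel--Serre boundary bounds a compact manifold that can be homotoped into that component. This was known for finite index subgroups of $\SL_{4k}(\Z)$. The conclusion can fail for real hyperbolic lattices and for reducible ones.
\end{abstract}
\maketitle

\section*{Introduction}
A compact $n$-manifold $M$ with connected boundary $\partial$ is called a {\it filling} of $\partial$. It is {\it compressible} if its identity map is homotopic to a map with image in $\partial$. The homotopy need not fix $\partial$, so handlebodies and contractible manifolds are examples.
\begin{question}
Which Borel--Serre boundaries have compressible fillings?
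\end{question}
Avramidi \cite{Av} proved that there are none for torsion free, finite index subgroups $\Gamma<\SL_m(\Z)$ when $4$ divides $m$. For other $m\geq4$, his method gives the same conclusion if $\Gamma$ is not perfect. We prove the following.

\begin{theorem}\label{main}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, not locally isomorphic to any $\SO(m,1)$. Let $X$ be its symmetric space and $\Gamma<G$ a torsion free, irreducible, nonuniform lattice. If $\partial$ is a component of the Borel--Serre boundary\footnote{In real rank one, this means a cusp cross-section. In $\Q$-rank at least two, the boundary is connected.} of $\Gamma\backslash X$, then every filling of $\partial$ is incompressible.
\end{theorem}
In particular, this covers all torsion free, finite index subgroups of $\SL_m(\Z)$ for $m\geq3$ and of $\Sp_{2g}(\Z)$ for $g\geq2$. The lattice need not be neat or congruence, and the fillings may be topological manifolds.

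\subsection*{Sharpness}
The groups $\SO(m,1)$ have to be excluded. A neat lattice in such a group has torus cusps, and $D^2\times\mathbb T^{m-2}$ is a compressible filling of $\mathbb T^{m-1}$.

Irreducibility is needed too. The one-holed torus $\mathbb T^2_1$ has a reflection whose fixed set separates it. Applying this reflection to the first factor exhibits $\partial((\mathbb T^2_1)^d)$ as the double of a compact manifold $W$. So this boundary has the compressible filling $W\times[0,1]$, although its $\pi_1$-injective fillings are incompressible for $d\geq2$ by \cite{Av}.

\subsection*{Retracts}
Put $n=\dim X$ and let $q$ be the $\Q$-rank, with $q=1$ if $G$ has real rank one. Suppose that $M$ is a compressible filling of $\partial$. The compression identifies $\Delta=\pi_1M$ with a subgroup of $\pi=\pi_1\partial$, and the inclusion $\partial\ra M$ induces a retraction
$$r:\pi\ra\Delta,\qquad K:=\ker r.$$
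We first determine what $r$ can look like. Then we find homology of $\partial$, or of $K$, for which $M$ has no room.

\subsection*{Invariant forms}
Most of this homology is detected by $G$-invariant forms on $X$. When $\Gamma$ is arithmetic, the Levi factor $L$ of a proper rational parabolic subgroup determines a totally geodesic subspace $X_L\subset X$. It is the symmetric space of the common kernel of the rational characters of $L$.
\begin{proposition}\label{survive}
Suppose $\Gamma$ is arithmetic. Let $\omega$ be an invariant $j$-form that is nonzero on some $X_L$. If all invariant $(n-j)$-forms vanish on all the $X_L$, then the class of $\omega$ is nonzero on the Borel--Serre boundary.
\end{proposition}

\subsection*{$\Q$-rank at least three}
Here $\pi=\Gamma$, and there is only one kind of filling to rule out.
\begin{proposition}\label{three}
If $q\geq3$, then a compressible filling of $\partial$ is simply connected.
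\end{proposition}

\subsection*{$\Q$-rank two}
Here $\pi$ is much larger than $\Gamma$ and can have nontrivial free retracts. It acts on a tree $T$, the universal cover of the rational Tits building.
\begin{proposition}\label{two}
If $q=2$, then any retraction of $\pi$ onto a proper subgroup is trivial on all edge stabilizers of $T$.
\end{proposition}
Invariant forms then handle most lattices. Those commensurable with $G_2(\Z)$ or $\SL_3(\Z)$ require arguments at the prime $2$.

\subsection*{$\Q$-rank one}
Here a compression would produce an infranil homology sphere.
\begin{proposition}\label{one}
If $q=1$ and $M$ is compressible, then $K$ is the fundamental group of a closed infranilmanifold of dimension at least two with the integral homology of a sphere.
\end{proposition}
We exclude these using gradings of nilpotent Lie algebras.

\begin{remark}
The splitting (\ref{hom}) below, and the use of the normal subgroup theorem to reduce to simply connected fillings, come from \cite{Av}. In place of the small singular models of that paper we use the theorem of Pettet and Souto \cite{PS} that the locally symmetric filling is incompressible. Proposition \ref{survive} is a consequence of a theorem of Franke \cite{Fr}, which he and Speh--Venkataramana \cite{SV} already used to find invariant classes that survive on the boundary. The appearance of cusp forms in boundary cohomology is well known; see \cite{LSc} for $\SL_3$ and \cite{BG} for $G_2$. We do not treat moduli spaces, or lattices that leave the identity component of the isometry group of $X$.
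\end{remark}

\section{Compressions and parabolic subgroups}
We may assume that $G$ has trivial center. Throughout, $M$ is a hypothetical compressible filling of $\partial$.

\subsection*{The splitting}
Since $\partial$ is orientable and $\pi\ra\Delta$ is onto, $M$ is orientable. The compression splits the exact sequences of $(M,\partial)$. So Poincar\'e duality gives, for any $\Delta$-module $A$,
\begin{align}
H_j(\partial;A)&\cong H_j(M;A)\oplus H^{n-1-j}(M;A),\label{hom}\\
H^j(\partial;A)&\cong H^j(M;A)\oplus H_{n-1-j}(M;A).\label{cohom}
\end{align}
By \cite{BS}, the boundary of the bordification of $X$ has an equivariant homotopy equivalence to the rational Tits building, which has the homotopy type of a wedge of $(q-1)$-spheres. Thus $\pi=\Gamma$ if $q\geq3$. If $q\leq2$, then $\partial$ is aspherical, and so is its homotopy retract $M$. In that case $K\neq1$, since $\partial\ra M$ kills the fundamental class, and (\ref{hom}) gives
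\begin{equation}\label{kernel}
H_j(K;\Z)\cong H^{n-1-j}(\Delta;\Z\Delta)\qquad(j\geq1).
\end{equation}
In all cases $\pi$ is torsion free. So if $r$ kills a finite index subgroup of some group, it kills that group.

\subsection*{Notation in higher rank}
Suppose $G$ has real rank at least two. By the arithmeticity theorem \cite{Ma}, $G=\mathbf G(\R)^0$ and $\Gamma<\mathbf G(\Q)$ is arithmetic, where $\mathbf G=R_{k/\Q}\mathbf H$ and $\mathbf H$ is an adjoint, absolutely simple group of rank $q$ over a number field $k$. We also use the normal subgroup theorem \cite{Ma}: an infinite normal subgroup of an irreducible lattice in real rank at least two has finite index.

A {\it parabolic} is a proper parabolic $\Q$-subgroup $P=N\rtimes L$ of $\mathbf G$; see \cite{BT} for their structure. Write $\fn$ for the Lie algebra of $N$, and put
$$\Gamma_P=\Gamma\cap P,\qquad U=\Gamma\cap N,\qquad\Lambda=\Gamma_P/U<L(\Q).$$

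\begin{lemma}\label{par}
Let $P$ be a maximal parabolic.
\begin{enumerate}
\item[(a)] Every nontrivial normal subgroup of $\Gamma_P$ meets $U$ nontrivially.
\item[(b)] No finite index subgroup of $\Gamma_P$ fixes a nonzero vector in $\fn^{ab}=\fn/[\fn,\fn]$ or in its dual.
\item[(c)] Any homomorphism $\phi:\Gamma_P\ra\GL_m(\C)$ is unipotent on a finite index subgroup of $U$ that is normal in $\Gamma_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $L$ acting trivially on $\fn^{ab}$ acts trivially on $\fn$ and on the opposite nilradical. These generate the Lie algebra $\fg$ of $\mathbf G$, so $L$ acts faithfully on $\fn^{ab}$. A normal subgroup meeting $U$ trivially centralizes $U$, hence $N$, and therefore lies in $N$. This gives (a).

The group $\Lambda$ is infinite, because it acts with finite covolume on $X_L$, which is not a point. It is commensurated by $L(\Q)$, so the identity component of its Zariski closure is a nontrivial normal $\Q$-subgroup of $L$. The $L$-module $\fn^{ab}$ is irreducible over $\Q$, since its absolutely irreducible summands are distinct and are indexed by one Galois orbit of simple roots \cite{ABS}. As the module is faithful, this normal subgroup fixes no vector or covector. This gives (b).

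The identity component of the Zariski closure of $\phi(U)$ is the product of a torus and a unipotent group. Let $U'$ be its preimage in $U$. A finite index subgroup of $\Gamma_P$ centralizes the torus, so by (b) the projection of $U'$ to the torus is finite. The kernel of this projection is the subgroup in (c).
\end{proof}

\section{Invariant forms on the boundary (Proof of Proposition \ref{survive})}
Let $\Omega^*$ be the algebra of $G$-invariant complex forms on $X$. They are all closed. Let $p$ be the orthogonal projection from $L^2$ forms on $\Gamma\backslash X$ to $\Omega^*$. Franke's theorem \cite{Fr}, as formulated in \cite[Section 3]{SV}, is the following.\footnote{There it is stated for congruence subgroups, with $\Omega^*$ identified with the cohomology of the compact dual. By transfer it depends only on the commensurability class of $\Gamma$.}

\begin{theorem}[Franke]\label{franke}
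For arithmetic $\Gamma$, an invariant form is $p(\eta)$ for a closed, compactly supported form $\eta$ on $\Gamma\backslash X$ if and only if it vanishes on every $X_L$.
\end{theorem}

Assume that all of $\Omega^{n-j}$ vanishes on all $X_L$. If $\xi\in\Omega^j$ is exact on $\Gamma\backslash X$, then $\int\xi\wedge p(\eta)=\int\xi\wedge\eta=0$ for all closed, compactly supported $\eta$. By Theorem \ref{franke}, $\xi$ pairs to zero with all of $\Omega^{n-j}$, so $\xi=0$. Thus
\begin{equation}\label{inj}
\Omega^j\ra H^j(\Gamma;\C)\quad\mbox{is injective.}
\end{equation}

Now suppose that the class of $\omega\in\Omega^j$ vanishes on the boundary. Then $\omega$ is cohomologous to a compactly supported form $\eta_0$. Let $\mathcal C$ be the set of weakly closed $L^2$ forms $\eta$ that are cohomologous to $\omega$ as currents and satisfy $p(\eta)=p(\eta_0)$. It is a nonempty closed affine subspace, so it has a unique shortest element $\eta_1$.

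For $g\in G$ commensurating $\Gamma$, let $T_g\eta$ be the average of the finitely many $\Gamma$-translates of $g^*\eta$. With volumes normalized to one, $g^*$ preserves norms and averaging is an orthogonal projection. The operator $T_g$ preserves $\mathcal C$, so $T_g\eta_1=\eta_1$. Equality of norms then forces $g^*\eta_1=\eta_1$. The commensurator is dense in $G$, so $\eta_1$ is invariant and equals $p(\eta_0)$. Now (\ref{inj}) gives $\omega=p(\eta_0)$, which vanishes on every $X_L$ by Theorem \ref{franke}. This proves Proposition \ref{survive}.

\subsection*{Finding a form}
Let $\nu$ be the least dimension of the unipotent radical of a parabolic. If $j\leq\nu$, then $n-j>\dim X_L$ for all $L$, so the condition on $(n-j)$-forms is automatic. There are two lists of exceptions:
\begin{enumerate}
\item[(A)] $k$ is totally real, $q=2$, and $\mathbf H$ is $\PGL_3$, the split $G_2$, or a trialitarian $D_4$ with Lie algebra $\fso(5,3)$ at every real place;
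\item[(B)] $k=\Q$ and $\mathbf H$ is $\PGL_4$ or $\PGL_5$.
\end{enumerate}

\begin{lemma}\label{form}
Suppose $q\geq2$ and we are not in case {\rm(A)} or {\rm(B)}. Then there is $\omega\in\Omega^j$ with $2\leq j\leq\nu$ whose class is nonzero on $\partial$. It can be chosen so that its restriction to the rank one symmetric subspace of any simple restricted root of $G$ is zero or has top degree.
\end{lemma}
\begin{proof}
We need $\omega$ to be nonzero on some $X_L$. We pull it back from a simple factor $\mathfrak h=\mathfrak k\oplus\mathfrak p$ of the Lie algebra of $G$, that is, from one archimedean place of $k$. This factor has real rank at least two. The last requirement is automatic on real hyperbolic subspaces, so it only needs attention in the second bullet below.

Choose a maximal $k$-split torus $S<\mathbf H$, and a maximal split torus containing it at our place. Centralizers of nontrivial subtori of $S$ are Levi factors of parabolics. Therefore:
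\begin{enumerate}
\item[$(*)$] restricted roots whose restrictions to $S$ span a space of dimension less than $q$ are roots of a common $L$.
\end{enumerate}
In particular, each single root is a root of some $L$.

We use Tits' tables \cite{Ti} and two classical constructions \cite{GHV}, both compatible with restriction. An invariant polynomial of degree $i$ on $\mathfrak h$ transgresses to an element of $\Omega^{2i-1}$. An invariant polynomial of degree $i$ on $\mathfrak k$ gives a Chern--Weil form in $\Omega^{2i}$. This form vanishes exactly when the polynomial is in the ideal generated by the positive degree invariants of $\mathfrak h$.

\begin{itemize}
\item {\it $\mathfrak h$ is complex.} The invariant $3$-form is nonzero on every root subalgebra $\fsl_2(\C)$, and $\nu\geq4$. From now on $k$ is totally real.

\item {\it $\mathfrak h$ is Hermitian or $\fsp(a,b)$.} The restricted root system has type $C$ or $BC$. The last simple root gives a complex, respectively quaternionic, hyperbolic subspace $Y$, and the other simple roots give real hyperbolic ones. Take the power of the K\"ahler form, respectively of the first Pontryagin form of the tautological bundle, that is a volume form on $Y$. The nilradical of every proper real parabolic contains the root spaces of $e_1$ (if present), $2e_1$ and $e_1+e_2$. So $\dim Y\leq\nu$.

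\item {\it $\fsl_m(\mathbb H)$, $m\geq3$.} The $5$-form transgressing $\tr x^3$ is nonzero on $\fsl_2(\mathbb H)$, and $\nu\geq8$.

\item {\it $\fsl_m(\R)$.} The same $5$-form is nonzero on $\fsl_3(\R)$. The distinguished orbits of the Tits index are $\{id\}_{1\leq i\leq q}$ with $m=(q+1)d$, or $\{id,m-id\}_{1\leq i\leq q}$ with $m\geq2qd$. Deleting the first orbit leaves a diagram containing $A_2$, unless $\mathbf H$ is $\PGL_3$ or a quasi-split outer form of $A_3$. Apart from these and (B), we have $\nu\geq5$. The outer form of $A_3$ is included in the next bullet, as $\fso(3,3)$.

\item {\it $\fso(a,b)$, $a\geq b\geq3$.} The first Pontryagin form of the tautological $b$-plane bundle is nonzero on the subalgebra $\fso(2,2)$ with roots $\pm e_i\pm e_l$, and $\nu\geq4$. If $q\geq3$, apply $(*)$. If $q=2$ and $\mathbf H$ is not trialitarian, the nonzero weights of $S$ on the natural representation are $\pm a_1,\pm a_2$. Then two of $e_1,e_2,e_3$ have linearly dependent restrictions, and $(*)$ applies again. In the trialitarian case, choose a place with $\mathfrak h=\fso(4,4)$ and delete the central vertex. The resulting $\fsl_2(\R)^3$ contains $\fso(2,2)$.

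\item {\it $\fe_{6(6)}$ and $\fe_{6(-26)}$.} Transgress $\tr x^5$, taken in the $27$-dimensional representation, to a $9$-form. Here $\nu\geq16$. On $\fsl_5$ this polynomial is $\pm12$ times the standard $\tr x^5$ modulo decomposables, so on $\fso_{10}$ it is a nonzero multiple of the Pfaffian. Hence the form is nonzero on $\fsl_5(\R)$, respectively $\fso(9,1)$. For $\fe_{6(6)}$, some $L$ has type $A_5$ or $D_5$ and so contains $\fsl_5(\R)$. For $\fe_{6(-26)}$, a single restricted root gives $\fso(9,1)$.
\end{itemize}
In the remaining cases $\nu\geq15$, and the tables show that the vertex adjacent to the lowest root is distinguished. Let $L$ be obtained by deleting it, and let $\mathfrak l$ be its derived algebra at our place.
\begin{itemize}
\item {\it $\fe_{7(7)}$.} Here $\mathfrak k=\fsu(8)$ and $\mathfrak l=\fso(6,6)$. The cubic invariant of $\fsu(8)$ is nonzero on $\mathfrak k\cap\mathfrak l=\fsu(4)\oplus\fsu(4)$. Below degree four, $\mathfrak l$ has only its quadratic invariant. So the associated $6$-form is nonzero on $X_L$.

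\item {\it $\fe_{8(8)}$.} Here $\mathfrak k=\fso(16)$ and $\mathfrak l=\fe_{7(7)}$. The polynomial $\tr x^4$ is indecomposable on $\mathfrak k\cap\mathfrak l=\fsu(8)$, while $E_7$ has no basic invariant of degree three or four. So the associated $8$-form is nonzero on $X_L$.

\item {\it $\mathfrak f_{4(4)},\fe_{6(2)},\fe_{7(-5)},\fe_{8(-24)}$.} The symmetric spaces are quaternion-K\"ahler, of dimensions $28,40,64,112$. The algebras $\mathfrak l$ are $\fsp_6(\R)$, $\fsu(3,3)$, $\fso^*(12)$, $\fe_{7(-25)}$, with Hermitian symmetric spaces of dimensions $12,18,30,54$. The projection $\mathfrak k\cap\mathfrak l\ra\fsp(1)$ kills the semisimple part. It is nonzero, since a subspace on which all three K\"ahler forms vanish has at most a quarter of the total dimension. So the $4$-form of the $\fsp(1)$-factor restricts to a nonzero multiple of the square of the K\"ahler form.
\end{itemize}
The only other real simple Lie algebra of rank at least two is $\fg_{2(2)}$, which falls under (A).
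\end{proof}

\section{$\Q$-rank at least three (Proof of Proposition \ref{three})}
Here $\pi=\Gamma$. By the normal subgroup theorem, either $K=1$ or $\Delta=1$. Suppose that $K=1$.

The module $D=H_{q-1}(\widetilde\partial)$ is the dualizing module of $\Gamma$ \cite{BS}. This means that $\mathrm{Hom}_\Gamma(-,\Z\Gamma)$ turns a finite projective resolution of $\Z$ of length $n-q$ into one of $D$. Endomorphisms of a module are homotopy classes of self-maps of its resolution, so $\mathrm{End}_\Gamma(D)\cong\mathrm{End}_\Gamma(\Z)=\Z$. In particular, $D$ is indecomposable.

The compression gives a splitting of $\Gamma$-modules
$$\overline H_*(\widetilde\partial)\cong\overline H_*(\widetilde M)\oplus H_{*+1}(\widetilde M,\widetilde\partial),$$
so one of the two summands vanishes. It is not the second, because $\partial\ra M$ is not a homotopy equivalence. Hence $M$ is aspherical, and $\partial\ra M$ is equivalent to the inclusion of $\partial$ in the Borel--Serre compactification. That compactification is then compressible. But Pettet and Souto \cite{PS} show that $\Gamma\backslash X$ contains a periodic maximal flat that cannot be homotoped into the boundary. This contradiction proves Proposition \ref{three}.

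\subsection*{Proof of Theorem \ref{main} for $q\geq3$}
Since $M$ is simply connected, the compression lifts to $\widetilde\partial$. So $\overline H_*(M)$ is concentrated in degree $q-1$, and $M\ra\partial\ra B\Gamma$ is null-homotopic. By (\ref{cohom}), the compression is injective on $H^j(\partial;\C)$ for $j<n-q$. Consequently
\begin{equation}\label{zero}
H^j(\Gamma;\C)\ra H^j(\partial;\C)\quad\mbox{is zero for }0<j<n-q.
\end{equation}
Since $\nu<n-q$, this contradicts Lemma \ref{form} except in case (B).

For $\PGL_5$ we have $n=14$ and $q=4$, and $\Omega^*$ is the exterior algebra on $\tr\theta^5$ and $\tr\theta^9$, where $\theta$ is the tautological matrix valued $1$-form on $\mathfrak p$. The first is nonzero on $\fsl_3(\R)$. The second vanishes on every $X_L$: for $L$ of type $A_3$ by the Amitsur--Levitzki identity, and for the others by dimension. So Proposition \ref{survive} contradicts (\ref{zero}) with $j=5$.

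For $\PGL_4$ we have $n=9$ and $q=3$. By (\ref{hom}), $\Gamma$ is perfect, so it lies in the image of $\SL_4(\Q)$. Its preimage preserves a lattice, so we may assume that it lies in $\SL_4(\Z)$. By Lee and Szczarba \cite{LSz}, $H^*(\SL_4(\Z);\Q)$ is $\Q$ in degrees $0$ and $3$, and zero otherwise. By duality, the orbifold $\SL_4(\Z)\backslash X$ has $H^3_c=0$. So its degree three class is nonzero on its boundary, and by transfer on $\partial$. This again contradicts (\ref{zero}).

\section{Retracts in $\Q$-rank two (Proof of Proposition \ref{two})}
The group $\pi$ consists of all lifts of elements of $\Gamma$ to the tree $T$. It acts without inversions and with finite quotient. For a vertex or edge $x$ of $T$, let $P_x=N_x\rtimes L_x$ be the corresponding parabolic. The stabilizer $\pi_x$ maps isomorphically to $\Gamma\cap P_x$, and we regard $U_x=\Gamma\cap N_x$ as a subgroup of $\pi_x$. If $e$ has endpoints $v$ and $v'$, then $U_v<U_e<\pi_e<\pi_v$ and $N_e=N_vN_{v'}$.

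Let $r:\pi\ra\Delta$ be any retraction with kernel $K\neq1$. The proof has three steps.

\subsection*{$K$ meets some $U_v$}
Suppose not. By Lemma \ref{par}(a), $r$ is injective on every $\pi_v$.

A finitely generated nilpotent group acting on $T$ either fixes a vertex or translates a unique invariant line \cite[I.6.5]{Se}. For $r(U_v)$, the second option gives a nonzero homomorphism $U_v\ra\Z$ that is $\pi_v$-invariant up to sign, contrary to Lemma \ref{par}(b). So $r(U_v)$ fixes a vertex. For an edge $e=vv'$, the groups $r(U_v)$ and $r(U_{v'})$ normalize each other, so they fix a common vertex $w$.

Apply Lemma \ref{par}(c) at $v$ and $v'$ to the composite of $r$ with $\pi\ra\Gamma$. It shows that $r$ embeds a finite index subgroup of $U_e$ as a unipotent subgroup of $\pi_w$. The Zariski closure of the image has dimension $\dim N_e$. It is therefore a maximal unipotent $\Q$-subgroup of $P_w$, and contains $N_w$. Thus $\Delta$ contains a finite index subgroup $U'$ of $U_w$, which we may take to be normal in $\pi_w$.

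The fixed set of $N_w$ in the building is the star of $P_w$. So the fixed tree of $U'$ is the star of $w$, and the normalizer of $U'$ in $\pi$ is $\pi_w$. For $g\in\pi_w$, the element $r(g)$ normalizes $r(U')=U'$, so $g^{-1}r(g)\in K\cap\pi_w=1$. Hence $\pi_w<\Delta$. Since $\pi_w$ contains $U_{w'}$ for every neighbor $w'$, induction puts all vertex groups in $\Delta$.

Finally, for $\kappa\in K$ and $g\in\pi_w$ we get $\kappa g\kappa^{-1}=r(\kappa g\kappa^{-1})=g$. So $\kappa$ normalizes $U'$, and $\kappa\in K\cap\pi_w=1$. This contradicts $K\neq1$.

\subsection*{$K$ contains every $U_e$}
Let $\fa_e\subset\fn_e$ be the rational Lie algebra of the Zariski closure of $K\cap U_e$. It is an ideal, and
\begin{equation}\label{glue}
\fa_e\cap\fn_v=\fa_{e'}\cap\fn_v\quad\mbox{if $e$ and $e'$ meet at $v$.}
\end{equation}
A maximal $\Q$-split torus $S<P_e$ decomposes $\fn_e$ into root spaces $\fg_\gamma$. Call a positive root $\gamma$ {\it met} if $\fa_e\cap\fg_\gamma\neq0$ for all pairs $(e,S)$, and {\it full} if $\fg_\gamma\subset\fa_e$ for all $(e,S)$.

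Both properties depend only on the Weyl orbit of $\gamma$. To see this, consider the chambers in the apartment of $S$ for which $\gamma$ is positive. They form a path, which lifts to a path through $e$ in $T$. At its interior vertices $\fg_\gamma\subset\fn_v$, so by (\ref{glue}) the space $\fa_{e'}\cap\fg_\gamma$ is the same for all its edges $e'$. As $e'$ varies, $\gamma$ takes the role of every positive root in its orbit.

A nonzero ideal of $\fn_e$ meets the center, which is the highest root space $\fg_\mu$. This space lies in $\fn_v$ for both endpoints of $e$. By the first step, (\ref{glue}) and the connectedness of $T$, the root $\mu$ is met.

In each of the root systems $A_2,B_2,BC_2,G_2$, there are a positive root $\gamma$ in the orbit of $\mu$ and a simple root $\delta$ with $\langle\delta,\gamma^\vee\rangle=-1$. A nonzero rational $x\in\fg_\gamma$ belongs to an $\fsl_2$-triple with semisimple element $\gamma^\vee$, so $[x,\fg_\delta]=\fg_{\gamma+\delta}$. Hence $\gamma+\delta=s_\gamma\delta$ is full, and so is $\delta$. The simple root spaces generate $\fn_e$, so every positive root involving $\delta$ is full. Each Weyl orbit contains such a root. Thus $\fa_e=\fn_e$, and $U_e<K$.

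\subsection*{$K$ contains every $\pi_e$}
Fix $e=vv'$ and $S$, and take the Levi factors containing $S$. Write $L_v=G_vC_v$, where $G_v$ is the $\Q$-isotropic almost simple factor and $C_v<L_e$ is its connected centralizer in $L_v$. Put $\Gamma_v=\Gamma\cap G_v<\pi_v$.

If $\alpha,\beta$ are the simple roots, the Lie algebra of $L_e$ is $[\fg_\alpha,\fg_{-\alpha}]+[\fg_\beta,\fg_{-\beta}]$. So $L_e$ is the product of its normal subgroups $L_e\cap G_v$ and $L_e\cap G_{v'}$. It follows that $U_e$, $\Gamma_v\cap L_e$ and $\Gamma_{v'}\cap L_e$ generate a finite index subgroup of $\pi_e$.

If $G_v$ has real rank one, then $\Gamma_v\cap L_e$ is finite, hence trivial. Otherwise the normal subgroup theorem applies to $K\cap\Gamma_v$, which contains the infinite group $U_e\cap\Gamma_v$. Thus
\begin{equation}\label{killed}
\Gamma_v<K\quad\mbox{if $G_v$ has real rank at least two.}
\end{equation}
The same holds at $v'$. So $r$ kills a finite index subgroup of $\pi_e$, and hence all of it. This proves Proposition \ref{two}.

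\section{Homology in $\Q$-rank two (Proof of Theorem \ref{main} for $q=2$)}
By Proposition \ref{two}, $\Delta$ acts on $T$ with trivial edge stabilizers. So it is a free product of a free group and some of the groups $\Delta_v=\Delta\cap\pi_v$. The subgroup
$$\pi_v'=U_v\rtimes(\Gamma_v\times(\Gamma\cap C_v))$$
has finite index in $\pi_v$, and on it $r$ factors through the projection to $\Gamma_v$. If $G_v$ has real rank at least two, then $\Delta_v=1$ by (\ref{killed}). Otherwise $\Delta_v\cap\pi_v'$ embeds in the nonuniform lattice $\Gamma_v$, so
\begin{equation}\label{cd}
\cd\Delta_v<\dim X_v,
\end{equation}
where $X_v$ is the symmetric space of $G_v$. In this case $X_v$ is the rank one subspace of a simple restricted root of $G$.

\subsection*{Outside case (A)}
Take the $j$-form $\omega$ of Lemma \ref{form}. For every vertex, $n-1-j\geq\dim X_{L_v}\geq\dim X_v\geq2$. So $n-1-j>\cd\Delta$, and (\ref{cohom}) shows that $[\omega]\in H^j(\pi;\C)$ equals $r^*x$, where $x$ is its restriction to $\Delta$.

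Suppose $G_v$ has real rank one. On the open manifold $\Gamma_v\backslash X_v$, the form $\omega$ is zero or has top degree, so $r^*x$ vanishes on $\Gamma_v$. It then vanishes on $\pi_v'$, hence on $\pi_v$ by transfer, and hence on $\Delta_v$. As $j\geq2$, the free product decomposition gives $x=0$. This contradicts $[\omega]\neq0$.

\subsection*{Case (A)}
Now every $G_v$ of real rank one has $\dim X_v=2$. By (\ref{cd}) and Stallings' theorem, $\Delta$ is free. So, with coefficients in any field,
\begin{equation}\label{gap}
H^j(\pi)=0=H_j(\pi)\quad\mbox{for }2\leq j\leq n-3.
\end{equation}
The Mayer--Vietoris sequence of the action on $T$ then shows:
\begin{enumerate}
\item[$(**)$] for $2\leq j\leq n-3$, a class in $H^j(\pi_v)$ that vanishes on all adjacent edge groups is zero.
\end{enumerate}

\subsection*{Fields other than $\Q$}
Here $n\geq10$ and $k$ has a unit $\epsilon$ of infinite order. Fix an edge $e$ and evaluate all cocharacters of the corresponding maximal $k$-split torus of $\mathbf H$ at a suitable power of $\epsilon$. This gives a subgroup $A\cong\Z^2$ of $\pi_e$. Choose a place where $|\epsilon|\neq1$. The functions $\log|\chi|$, for two independent $k$-characters $\chi$ of the parabolic, define a homomorphism $\pi_e\ra\R^2$ taking $A$ to a lattice. So $[A]\neq0$ in $H_2(\pi_e;\R)$.

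At either endpoint $v$, a finite index subgroup of $A$ is generated by an element of $\Gamma_v$ and an element centralizing $\Gamma_v$. Since $G_v$ has real rank at least two, $H_1(\Gamma_v;\R)=0$. So $[A]$ dies in $H_2(\pi_v;\R)$. By Mayer--Vietoris, $H_3(\pi;\R)\neq0$, contradicting (\ref{gap}). From now on $k=\Q$.

\subsection*{Triality}
Here $n=15$, and some $G_v$ is isogenous to $R_{E/\Q}\SL_2$ for a cubic field $E$ with a complex place. Pull back the volume class of hyperbolic $3$-space along $\pi_v\ra\PGL_2(\C)$. The result is nonzero on $\Gamma_v$ by (\ref{inj}) applied to $G_v$, because $\dim X_v=5$ and the spaces $X_L$ for $G_v$ are lines. Each adjacent edge group maps to a Borel subgroup of $\PGL_2(\C)$. In upper half-space coordinates, this subgroup preserves the primitive $-dx\,dy/2t^2$ of the volume form. So the class vanishes on the edge groups, contradicting $(**)$.

\subsection*{Cusp forms}
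It remains to treat the split $G_2$, with $n=8$, and $\PGL_3$, with $n=5$. In both cases $L_v\cong\GL_2$, and we may regard $\Lambda=\pi_v/U_v$ as a finite index subgroup of $\GL_2(\Z)$. Put $\Lambda^+=\Lambda\cap\SL_2(\Z)$. The edge groups at $v$ are the preimages of the cusp stabilizers in $\Lambda$.

Since $\Lambda$ is virtually free, the Hochschild--Serre spectral sequence embeds $H^1(\Lambda;H^{j-1}(U_v;\C))$ in $H^j(\pi_v;\C)$. By $(**)$, its parabolic part vanishes for $2\leq j\leq n-3$. The Eichler--Shimura theorem identifies the parabolic part of $H^1(\Lambda^+;\Sym^m\C^2)$ with $S_{m+2}(\Lambda^+)\oplus\overline{S_{m+2}(\Lambda^+)}$, and an element of determinant $-1$ exchanges the summands. So $S_{m+2}(\Lambda^+)=0$ whenever $H^{j-1}(U_v;\C)\cong\Sym^m\C^2$ as a $\Lambda^+$-module for some such $j$. See \cite[Chapters 2 and 8]{Sh} for this theorem and the dimension formulas below.

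\subsection*{The group $G_2$}
Let $v$ be a vertex for which $N_v$ is the five-dimensional Heisenberg group. Then $\fn_v^{ab}$ is $\Sym^3$ and $H^2(U_v;\C)$ is $\Sym^4$. Suppose $\Lambda^+$ has genus $g$, has $c$ cusps, and has $e_2,e_3$ elliptic points of orders $2,3$. Then
$$0=\dim S_6(\Lambda^+)=5(g-1)+2c+e_2+2e_3.$$
So $g=0$ and $e_2$ is odd. Thus $\Lambda^+$ has an element of order four, and $-1\in\Lambda^+$.

Lift $-1$ to $h\in\pi_v$ and take the Jordan decomposition $h=\sigma u$. Here $\sigma$ is an involution acting by $-1$ on $\fn_v^{ab}$, so $u$ is in the center of $N_v$. The centralizer of $\sigma$ in $G$ is noncompact. Hence $\sigma$ is conjugate to a noncentral involution of the maximal compact subgroup $\SO(4)$, and its lifts to the universal double cover $\widetilde G$ have order four.

By (\ref{gap}), $H^2(\pi;\Z/2)=0$, so $\pi\ra G$ lifts to a homomorphism $s:\pi\ra\widetilde G$. Each $N_e(\R)$ also has a canonical lift $x\mapsto\widetilde x$. So $\psi(x)=s(x)\widetilde x^{-1}$ defines compatible homomorphisms $\psi:U_e\ra\{\pm1\}$. Since $s(h)^2=-\widetilde u^2$, we have $\psi(h^2)=-1$. Thus $\psi$ is nontrivial on the center of $U_v$ for {\it every} Heisenberg vertex $v$.

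At a vertex $w$ of the other type, the center of $U_w$ is $\Z^2$. The group $L_w(\Q)$ is transitive on its rational lines, so each primitive vector generates the center of $U_v$ for some neighbor $v$. But no homomorphism $\Z^2\ra\{\pm1\}$ is nontrivial on all primitive vectors. This is a contradiction.

\subsection*{The group $\PGL_3$}
Here $\pi_v$ is a torsion free group of affine maps of $\Q^2$. An affine map whose linear part is a nontrivial rotation has a fixed point, so $\Lambda^+$ is torsion free. If it has $c'$ regular and $c''$ irregular cusps, then
$$0=\dim S_3(\Lambda^+)=2(g-1)+c'/2+c''.$$
So $g=0$. There are at least three cusps, so $(c',c'')$ is $(4,0)$ or $(2,1)$. In particular, all vertices of $\pi\backslash T$ have valence at least two.

The vertex and edge groups have Euler characteristic zero, so $2\chi(M)=\chi(\partial)=0$ and $\Delta=\Z$. By (\ref{hom}) and (\ref{kernel}), $H_1(\pi;\Z)=\Z$ and $K=[\pi,\pi]$ is perfect. It follows that $\pi\backslash T$ is a circle and that $K$ contains every $\pi_v$.

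At a vertex of type $(4,0)$, valence two means that $\Lambda/\Lambda^+$ has order two and acts freely on the cusps. Then $\det:\pi_v\ra\{\pm1\}$ is nontrivial but kills the edge groups. So it extends to $\pi$, contradicting $\pi_v<[\pi,\pi]$. Hence all vertices have type $(2,1)$. The image of $\Lambda^+$ in $\mathrm{PSL}_2(\Z)$ is then torsion free of genus zero and index six, so it is conjugate to $\Gamma(2)$ or $\Gamma_0(4)$. Consequently,
\begin{itemize}
\item $\Lambda^+$ contains all $\SL_2(\Z)$-conjugates of $\left(\begin{smallmatrix}1&8\\0&1\end{smallmatrix}\right)$, and
\item the image of $\Lambda^+$ modulo $2$ has no element of order three.
\end{itemize}

Let $\Gamma'$ be the image of $K$ in $\Gamma$. It is perfect, so it lies in $\SL_3(\Q)<\PGL_3(\Q)$. After a conjugation, $\Gamma'<\SL_3(\Z)$. It contains all the groups $\Gamma\cap P$.

We claim that $\Gamma'$ contains the principal congruence subgroup of level $2^{11}$. Let $v$ correspond to any line in $\Q^3$, and let $e$ be an edge at $v$ giving the irregular cusp. Choose a basis of $\Z^3$ in which $e$ is the standard flag. By the first bullet, applied at both ends of $e$, the image of $U_e$ under the matrix entries $(x_{12},x_{23})$ contains vectors $(8,*)$ and $(*,8)$. By irregularity, $\pi_e$ has an element with diagonal $(1,-1,-1)$. So this image is invariant under $(x,y)\mapsto(-x,y)$, and contains $(16,0)$ and $(0,16)$. Taking a commutator puts the elementary matrix $E_{13}(2^8)$ in $U_v$. Conjugating it with the help of the first bullet shows that $U_v$ contains $2^{11}\Z^2$. As the line was arbitrary, $\Gamma'$ contains all conjugates of $E_{12}(2^{11})$ in $\SL_3(\Z)$. By Mennicke's theorem \cite{Me}, these generate the principal congruence subgroup.

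The kernel of reduction modulo $2$ is residually a $2$-group. So the perfect group $\Gamma'$ has nontrivial perfect image in $\SL_3(\mathbb F_2)$, and this image has order divisible by three. Pick an element $\gamma$ of order three in the image of $\Gamma'$ modulo $2^{11}$. It fixes a nonzero vector modulo $2$. Averaging a lift shows that it fixes a unimodular vector modulo $2^{11}$, which we may take to be the first basis vector. Lift $\gamma$ to an element of $\SL_3(\Z)$ fixing that vector. By the claim, the lift is in $\Gamma'$. Its lower $2\times2$ block lies in $\Lambda^+$ and has order three modulo $2$. This contradicts the second bullet and completes the case $q=2$.

\section{Cusp cross-sections (Proof of Proposition \ref{one})}
Let $q=1$. In higher rank, $\pi=\Gamma_P<N\rtimes L$. Every element of $\Lambda$ is semisimple, since the derived group of $L$ is $\Q$-anisotropic. In real rank one, $\pi<N\rtimes L$, where now $L$ denotes the compact group of rotations of the horosphere $N$. There $U=\pi\cap N$ is a lattice in $N$ and $\Lambda=\pi/U$ is finite. We have $\fn=V\oplus Z$, where the center $Z$ equals $[x,\fn]$ for every $x\notin Z$; here we use that $X$ is not real hyperbolic. In both cases we identify $N$ with its real points. Lemma \ref{par}(a) holds in both, with the same proof.

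The retraction $r$ maps a finite index subgroup of $U$ into $U$. This follows from Lemma \ref{par}(c) in higher rank, and from the finiteness of $\Lambda$ in rank one. By Malcev rigidity, $r$ induces an idempotent endomorphism of $N$. Let $N_K$ be its kernel, $\fn_K$ its Lie algebra, and $b$ its dimension. Then $U_K=K\cap U=U\cap N_K$ is a lattice in $N_K$, and $b>0$ by Lemma \ref{par}(a).

\subsection*{$K$ is perfect}
An endomorphism of $\fn$ that is onto modulo $[\fn,\fn]$ is bijective. So the image of $\fn_K$ in $\fn^{ab}$ is nonzero. In higher rank this image is rational and $\pi$-invariant, so it is not a line by Lemma \ref{par}(b). In rank one, the ideal $\fn_K$ properly contains $Z$. Either way $b\geq2$.

The group $\pi/U_K$ acts properly and cocompactly on the contractible manifold $N_K\backslash\widetilde\partial$, which has dimension $n-1-b$. Its subgroup $\Delta$ acts freely. So $\cd\Delta\leq n-1-b$, and (\ref{kernel}) gives $H_1(K)=0$.

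\subsection*{$K/U_K$ is finite}
Write $\kappa\in K$ as $x\ell$ with $x\in N$ and $\ell\in L$. Since $[K,U]<U_K$, conjugation by $\kappa$ is trivial on $N/N_K$. So $\ell$ acts on $N/N_K$ both semisimply and unipotently, hence trivially, and $x$ is central in $N/N_K$. Thus $\kappa\mapsto xN_K$ is a homomorphism to an abelian group. It is trivial because $K$ is perfect. Therefore $K$ acts on $N_K$ by affine maps.

Being perfect, $K$ preserves the invariant volume form on $N_K$. This form defines a class in $H^b(K;\R)$ that is nonzero on $U_K$. By (\ref{kernel}), $\cd\Delta=n-1-b$, so $\Delta$ acts cocompactly on $N_K\backslash\widetilde\partial$. It follows that
$$F:=K/U_K<\Lambda$$
is finite and that $\Delta$ is a Poincar\'e duality group of dimension $n-1-b$. By (\ref{kernel}) again, $K\backslash N_K$ is a homology $b$-sphere. This proves Proposition \ref{one}.

\section{No infranil homology spheres (Finishing the proof of Theorem \ref{main})}
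We keep the notation of the last section. The group $F$ is perfect, and Nomizu's theorem gives
\begin{equation}\label{sphere}
H_j(\fn_K)^F=H_j(K;\R)=0\qquad(0<j<b).
\end{equation}
The following elementary lemma is modeled on Kostant's description of the homology of nilradicals \cite{Ko}.

\begin{lemma}\label{grading}
Let $\fu=\bigoplus_{t\in\R}\fu_t$ be a graded complex nilpotent Lie algebra and $\fu^+=\bigoplus_{t>0}\fu_t$. The top exterior power of $\fu^+$ represents a nonzero line in $H_*(\fu)$.
\end{lemma}
\begin{proof}
Let $w$ span this power. The top exterior power of any nilpotent subalgebra is a cycle. So $w$ is a cycle, and so is $w\wedge x$ for $x\in\fu_0$. The boundary operator preserves total weight, and the $w\wedge x$ are the only chains of the next degree with the same weight as $w$. So $w$ is not a boundary.
\end{proof}

A perfect group acts trivially on any invariant line. So, by (\ref{sphere}):
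\begin{enumerate}
\item[$(\dagger)$] $\fn_K\otimes\C$ has no $F$-invariant grading in which both signs occur.
\end{enumerate}

\subsection*{Higher rank}
The centralizer of the finite normal subgroup $F$ has finite index in $\Lambda$. It preserves a lattice in the image of $\fn_K$ in $\fn^{ab}$, and by Lemma \ref{par}(b) it acts there through an infinite group. So one of its elements $\lambda$ acts with infinite order. Since $\lambda$ is semisimple, Kronecker's theorem gives an eigenvalue off the unit circle. The determinant is $\pm1$, so there are eigenvalues on both sides of the circle. Grading $\fn_K\otimes\C$ by the logarithms of the moduli of the eigenvalues of $\lambda$ contradicts $(\dagger)$.

\subsection*{Complex and quaternionic hyperbolic spaces}
In real rank one, $\fn_K=V_K\oplus Z$ with $V_K\neq0$. The group $F$ acts trivially on $V/V_K$, and $V_K^F=0$ by (\ref{sphere}). So $V_K=(V^F)^\perp$, and the centralizer of $F$ in $L$ preserves $\fn_K$. By $(\dagger)$, this centralizer contains no circle acting without fixed vectors on $V$.

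In the complex case, the scalars are such a circle. In the quaternionic case $L=\Sp(m-1)\Sp(1)$, and $F$ preserves a lattice in $Z=\R^3$. Finite subgroups of $\GL_3(\Z)$ are solvable, so $F$ acts trivially on $Z$. It therefore commutes with $\Sp(1)$, which contains such a circle.

\subsection*{The octonionic hyperbolic plane}
Here $L=\Spin(7)$, $V$ is the spin representation and $Z$ is the vector representation. For a dominant coweight $\xi$ and a number $c$, grade $\fn\otimes\C$ by $\xi-c$ on $V$ and by $\xi-2c$ on $Z$. Take $c=0$ with $\xi=(1,0,0),(1,1,0),(1,1,1)$, and $c=3$ with $\xi=(8,4,0)$. Lemma \ref{grading} produces highest weight vectors in $H_*(\fn)$ of weights
$$(3,0,0),\quad(2,2,0),\quad(2,2,2),\quad(2,1,0),$$
in degrees $5,4,7,3$. Denote these irreducible modules by their dimensions $\mathbf{77},\mathbf{168},\mathbf{294},\mathbf{105}$. The first consists of the harmonic cubics on $Z$, and the third of the harmonic quartics on $V$. If $V^F=0$, then $\fn_K=\fn$, so by (\ref{sphere}) the group $F$ has no invariants in any of the four.

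We claim that $Z^F=0$. If $V^F=0$, a fixed vector in $Z$ would give an invariant zonal harmonic in $\mathbf{77}$. If $V^F\neq0$, it would put $F$ in $\SU(3)<\SU(4)=\Spin(6)$. Then $F$ would commute with the circle $\mathrm{diag}(t,t,t,t^{-3})$, which fixes no vector in $V$. This proves the claim.

Nontrivial rational irreducible representations of a finite perfect group have dimension at least four. So $Z$ is irreducible over $\Q$, and then over $\C$ because $7$ is prime. Hence $7$ divides $|F|$. By Minkowski's bound for $\GL_7(\Z)$, $49$ does not. Thus $Z$ has defect zero at $7$, and all $\Z_{(7)}F$-lattices with its character are projective. If $V^F\neq0$, then $F<G_2$ and $V_K\cong Z$.

If instead $V^F=0$, we show that $-1\in F$. Let $W=\mathbf{35}$ be the space of harmonic quadrics on $V$. Then
$$\Sym^2W=\mathbf1+\mathbf{27}+\mathbf{35}+\mathbf{105}+\mathbf{168}+\mathbf{294}.$$
There are no $F$-invariants in $\mathbf{27}$, the harmonic quadrics on $Z$, because $Z$ is irreducible. There are none in $\mathbf{35}$, because the square of one would have a nonzero component in $\mathbf{294}$. So $W$ has only one invariant quadratic form up to scale. It is therefore irreducible, and absolutely so because its dimension is odd. Hence $35$ divides the order of the image $\overline F$ of $F$ in $\GL_7(\Z)$.

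By Plesken and Pohst \cite{PP}, an irreducible finite subgroup of $\GL_7(\Z)$ is rationally conjugate into $W(B_7)$ or $W(E_7)=\{\pm1\}\times\Sp_6(\mathbb F_2)$. In the first case, $\overline F$ maps onto $A_7$, with kernel either trivial or the group of all even sign changes. In the second case, $\overline F$ contains $A_7$, because the only maximal subgroups of $\Sp_6(\mathbb F_2)$ of order divisible by $35$ are copies of $S_8$ \cite{At}. The only nontrivial $7$-dimensional representation of $A_7$ is the permutation representation. So in every case $\overline F$ contains an involution with exactly two eigenvalues $-1$. Its lifts to $\Spin(7)$ square to $-1$, as required.

We finish with a block argument in the spirit of Hiss and Szczepa\'nski \cite{HS}. Let $A$ be either of the two layers of $U_K$, which are lattices in $Z$ and $V_K$. We have shown that $A\otimes\Z_{(7)}$ is projective, or else a central element of $F$ acts on it by $-1$. In both cases $H^2(F;A\otimes\Z_{(7)})=0$. Let $K'$ be the extension of $F$ obtained from $K$ by localizing the nilpotent group $U_K$ at $7$. Splitting one layer at a time shows that $K'\ra F$ has a section. The map $K\ra K'$ is an isomorphism on $\mathbb F_7$-cohomology, so $H^*(F;\mathbb F_7)$ embeds in $H^*(K;\mathbb F_7)$. The former is nonzero in infinitely many degrees, while $\cd K=b$. This last contradiction proves Theorem \ref{main}.

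\begin{thebibliography}{99}
\bibitem{Av} G. Avramidi, {\it Incompressible fillings of manifolds}, arXiv:1701.00309.
\bibitem{ABS} H. Azad, M. Barry and G. Seitz, {\it On the structure of parabolic subgroups}, Comm. Algebra 18 (1990).
\bibitem{BG} J. Bajpai and L. Guan, {\it Boundary and Eisenstein cohomology of $G_2(\Z)$}, arXiv:2009.13486.
\bibitem{BS} A. Borel and J.-P. Serre, {\it Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem{BT} A. Borel and J. Tits, {\it Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem{At} J. Conway, R. Curtis, S. Norton, R. Parker and R. Wilson, {\it Atlas of finite groups}, Oxford, 1985.
\bibitem{Fr} J. Franke, {\it A topological model for some summand of the Eisenstein cohomology of congruence subgroups}, in Eisenstein series and applications, Progr. Math. 258, 2008.
\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, {\it Connections, curvature, and cohomology III}, Academic Press, 1976.
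\bibitem{HS} G. Hiss and A. Szczepa\'nski, {\it On torsion free crystallographic groups}, J. Pure Appl. Algebra 74 (1991).
\bibitem{Ko} B. Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem{LSc} R. Lee and J. Schwermer, {\it Cohomology of arithmetic subgroups of $\SL_3$ at infinity}, J. Reine Angew. Math. 330 (1982).
\bibitem{LSz} R. Lee and R. Szczarba, {\it On the torsion in $K_4(\Z)$ and $K_5(\Z)$}, Duke Math. J. 45 (1978).
\bibitem{Ma} G. Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{Me} J. Mennicke, {\it Finite factor groups of the unimodular group}, Ann. of Math. 81 (1965).
\bibitem{PS} A. Pettet and J. Souto, {\it Periodic maximal flats are not peripheral}, arXiv:0909.2899.
\bibitem{PP} W. Plesken and M. Pohst, {\it On maximal finite irreducible subgroups of $\GL(n,\Z)$. I. The five and seven dimensional cases}, Math. Comp. 31 (1977).
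\bibitem{Se} J.-P. Serre, {\it Trees}, Springer, 1980.
\bibitem{Sh} G. Shimura, {\it Introduction to the arithmetic theory of automorphic functions}, Princeton, 1971.
\bibitem{SV} B. Speh and T. N. Venkataramana, {\it Construction of some generalised modular symbols}, arXiv:math/0409376.
\bibitem{Ti} J. Tits, {\it Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9, 1966.
\end{thebibliography}
\end{document}
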